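\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\pto}{\xrightarrow{p}}

\title{The Eigenvalue Power Law for Scale-Free Random Graphs\\ with Finite Mean Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The eigenvalue power law asserts that the $k$th largest adjacency eigenvalue of a scale-free network is asymptotic to the square root of its $k$th largest degree. It has been proved for particular models, under restrictions on the degrees and on $k$. We prove it uniformly over $1\le k\le k_n$, for every $k_n=o(n)$ and every degree exponent $\tau>2$. The result covers Chung--Lu and multilayer inhomogeneous random graphs, the erased configuration model, linear preferential attachment, and geometric inhomogeneous and hyperbolic random graphs. It implies that the mass of the limiting spectral distribution above $t$ is asymptotic to the mass of the degree distribution above $t^2$, as predicted by Dorogovtsev, Goltsev, Mendes and Samukhin in 2003. The main hypothesis is a Poisson-type moment bound for the edges at a single vertex, given latent weights. This bound contains an assortativity parameter, and we find the exact value of that parameter at which the law can break down. We also show that a typical tail eigenvector puts half of its mass on vertices of matching degree, and that the Hill estimator may be applied to the eigenvalues.
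\end{abstract}

\section{Introduction}

Scale-free networks often carry a second power law next to the one in their degrees. Faloutsos, Faloutsos and Faloutsos \cite{FFF} found that the largest adjacency eigenvalues of the Internet decay as a power of their rank. Heavy spectral tails also appear in simulated preferential attachment graphs \cite{Farkas} and in many other data sets \cite{EG}. Spectral clustering and eigenvector centrality are computed from this part of the spectrum, so one would like to know what it records about the network.

The usual explanation is that a vertex of degree $d$ is the centre of a star, whose nonzero eigenvalues are $\pm\sqrt d$. If the stars do not interact, then the $k$th largest eigenvalue $\lambda_k$ and the $k$th largest degree $D_{(k)}$ satisfy
\begin{equation}\label{eq:law}
\lambda_k\sim\sqrt{D_{(k)}}.
\end{equation}
A degree tail index $\alpha$, which corresponds to the degree exponent $\tau=\alpha+1$, then produces a spectral tail index $2\alpha$. This is the \emph{eigenvalue power law}. Dorogovtsev, Goltsev, Mendes and Samukhin \cite{DGMS} used an effective medium approximation to predict that the spectral density at large $\lambda$ is about $2|\lambda|P(\lambda^2)$, where $P$ is the degree distribution. Their calculation assumes a locally tree-like graph. They note that clustering, and possibly infinite variance, violate this assumption.

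Rigorous results cover parts of this picture. Mihail and Papadimitriou \cite{MP} and Chung, Lu and Vu \cite{CLV} proved \eqref{eq:law} for a range of top eigenvalues in graphs with given expected degrees, with a cap on the largest degree. The result of \cite{CLV} requires $\tau>5/2$, and in their model \eqref{eq:law} fails at $k=1$ for $2<\tau<5/2$. For preferential attachment, the case of fixed $k$ is treated in \cite{Flaxman,BES}. The strongest result we know is the recent one of Buc-d'Alch\'e and Knowles \cite{BK} on inhomogeneous graphs whose weights have bounded variance. For power-law weights with $\alpha>2$, they locate the eigenvalues and semilocalize the eigenvectors up to ranks of order $n$ divided by a power of $\log n$.

To our knowledge, three cases have remained open. The first is that of inhomogeneous graphs with infinite variance and no cap on the degrees. The second is that of polynomially growing $k$ in preferential attachment, and of any $k$ in hyperbolic and geometric inhomogeneous graphs. The third, in all of these models, is the remaining range of ranks up to $o(n)$. This range determines the tail of the limiting spectral distribution, and hence decides the prediction of \cite{DGMS}.

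We settle the three cases with one theorem. For every $\alpha>1$, relation \eqref{eq:law} holds uniformly over all ranks $k\le k_n=o(n)$, in any graph whose edges obey a moment bound in terms of latent weights. Clustering is allowed, and there is no transition at $\tau=5/2$ when the degrees are not capped. There is instead a transition in the assortativity, which we determine exactly.

Our method comes from the study of large degrees by Cirkovic, Wang and Cline \cite{CWC}, which builds on Bhattacharjee and Schulte \cite{BS}. There one conditions on the latent weights and applies Poisson moment bounds. The expected number of vertices whose degree is poorly approximated by their weight turns out to be negligible next to the number of large weights. Tail counts and Hill estimators therefore pass from the weights to the degrees. We apply this scheme to the number of edges that a vertex sends into each dyadic weight class, and obtain a transfer from the degrees to the eigenvalues. Splitting off a forest of stars is an idea of \cite{MP,CLV}. Our use of it differs in two ways. We choose a new forest for each scale of the spectrum, and we do not ask the remainder to have small norm. The remainder is instead divided into a part of small norm and a part with few edges. The second part can displace only a negligible fraction of the eigenvalues at the given scale.

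The class of graphs is defined in Section \ref{sec:model}. Section \ref{sec:rv} states the results on eigenvalues and eigenvectors and shows that the assortativity threshold is sharp. Section \ref{sec:hill} turns to tail index estimation, and Section \ref{sec:models} applies the results to the standard models. Open questions are listed in Section \ref{sec:conc}, and all proofs are in Section \ref{sec:proofs}.

\subsection{Notation}

We write $[n]=\{1,\dots,n\}$, $a\vee b=\max(a,b)$, $a\wedge b=\min(a,b)$ and $(x)_r=x(x-1)\cdots(x-r+1)$. The operator and Hilbert--Schmidt norms of a matrix are $\|\cdot\|$ and $\|\cdot\|_{\HS}$. An event holds \emph{with high probability} (whp) if its probability tends to one as $n\to\infty$. The letter $C$ denotes finite constants that may change from line to line but do not depend on $n$ or on the scales $x,y,t$. Edges are counted with multiplicity.

\subsection{Graphs with latent weights}\label{sec:model}

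For each $n$, let $A$ be the adjacency matrix of a random graph on $[n]$. It is symmetric, has zero diagonal, and has entries in $\{0,1,\dots,m\}$ for a fixed $m$. Put
\[
D(u,S)=\sum_{v\in S}A_{uv},\qquad D_u=D(u,[n]).
\]
The ordered degrees are $D_{(1)}\ge\dots\ge D_{(n)}$ and the eigenvalues are $\lambda_1\ge\dots\ge\lambda_n$.

Each vertex has a weight $w_u\ge1$, which may depend on $n$. The weights are measurable with respect to a $\sigma$-field $\cF_n$ of latent variables. For $\sigma\ge0$ we use the kernel
\[
\kappa_\sigma(a,b)=(a\vee b)(a\wedge b)^\sigma,
\]
as in \cite{JKM}. The value $\sigma=1$ gives the product kernel, and larger $\sigma$ favours edges between two large weights. Fix $\alpha>1$. Our first two conditions are upper bounds.

\begin{itemize}
\item[\textbf{(C1)}] For every $\beta\in(1,\alpha)$ there is $K<\infty$ such that $\sum_{u}w_u^\beta\le Kn$ whp.
\item[\textbf{(C2)}] For every integer $r\ge1$ there is $C_r<\infty$ such that whp, for all $u\in[n]$ and all $S\subset[n]\setminus\{u\}$,
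\[
\EE\big[(D(u,S))_r\mid\cF_n\big]\le C_r\Big(\frac1n\sum_{v\in S}\kappa_\sigma(w_u,w_v)\Big)^r.
\]
\end{itemize}
A Poisson variable, or a sum of independent Bernoulli variables, has $r$th factorial moment at most the $r$th power of its mean. Condition (C2) asks for the same behaviour from the edges at one vertex. It does not restrict the dependence between edges at different vertices. The critical value of $\sigma$ will be
\begin{equation}\label{eq:sc}
\sigma_c(\alpha)=\frac{\alpha^2+(\alpha-1)^2}{2\alpha-1}=\alpha-\frac{\alpha-1}{2\alpha-1}.
\end{equation}
For every $\alpha>1$ we have
\[
\sigma_c(\alpha)-1=\frac{2(\alpha-1)^2}{2\alpha-1}>0,\qquad \sigma_c(\alpha)-(\alpha-1)=\frac{\alpha}{2\alpha-1}>0.
\]
Thus the product kernel and the preferential attachment kernel, which has $\sigma=\alpha-1$, are always subcritical.

\section{Regular variation of the spectrum}\label{sec:rv}

\subsection{Preliminaries on tail counts and star forests}

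A positive function $h$ is regularly varying with index $-\alpha$ if $h(ax)/h(x)\to a^{-\alpha}$ as $x\to\infty$, for every $a>0$. The convergence is then locally uniform in $a$. Moreover, $h(x)=x^{-\alpha+o(1)}$ and $\int_x^\infty h(z)\,dz/z\sim h(x)/\alpha$. If $h$ is nonincreasing, then $U(t)=\inf\{x:h(x)\le1/t\}$ is regularly varying with index $1/\alpha$ and $h(U(t))\sim1/t$. See \cite[Chapter 2]{Resnick} for these facts.

We compare the counting functions
\[
N_D(x)=\#\{u:D_u>x\},\qquad N_+(t)=\#\{k:\lambda_k>t\},\qquad N_-(t)=\#\{k:\lambda_k<-t\}.
\]

A \emph{star forest} with centre set $\cH\subset[n]$ is a simple graph in which every edge has exactly one endpoint in $\cH$, and every vertex outside $\cH$ has degree at most one. Its nonzero eigenvalues are $\pm\sqrt{f_u}$, where $f_u$ runs over the nonzero degrees of the centres.

We use three standard matrix inequalities \cite{HJ}. Adding a symmetric matrix $E$ moves each ordered eigenvalue by at most $\|E\|$. It also changes the number of eigenvalues in a half-line by at most the rank of $E$. Finally, the squared norm of a nonnegative matrix is at most the product of its largest row sum and its largest column sum.

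\subsection{The eigenvalue power law}

The first theorem is structural and needs no lower bound on the degrees.

\begin{theorem}\label{thm:dec}
Assume (C1) and (C2) with $\alpha>1$ and $0\le\sigma<\sigma_c(\alpha)$. There are constants $c,C>0$ and events $\Omega_n$ with $\PP(\Omega_n)\to1$ for which the following holds. For every $n$ and every $y\ge1$, the edges can be partitioned into three subgraphs, $A=F+Q+Y$, such that $F$ is a star forest and
\begin{equation}\label{eq:dec}
\|Q\|^2\le y,\qquad \EE\big[\|Y\|_{\HS}^2\,1_{\Omega_n}\big]\le Cn\,y^{1-\alpha-c}.
\end{equation}
\end{theorem}

It follows that on $\Omega_n$ the matrix $A-F$ has on average at most $Cny^{-\alpha-c}$ singular values above $2\sqrt y$. A graph with tail index $\alpha$ has about $ny^{-\alpha}$ degrees above $y$, which is polynomially more. Our last condition says that the graph does have this tail index.

\begin{itemize}
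\item[\textbf{(C3)}] There is a nonincreasing function $h$, regularly varying with index $-\alpha$, such that for every $\gamma\in(0,1/\alpha)$ and every $x_n\to\infty$,
\[
\sup_{x_n\le x\le n^\gamma}\Big|\frac{N_D(x)}{nh(x)}-1\Big|\pto0.
\]
\end{itemize}

\begin{theorem}\label{thm:main}
Assume (C1)--(C3) with $\alpha>1$ and $0\le\sigma<\sigma_c(\alpha)$.
\begin{itemize}
\item[(a)] For every sequence $1\le k_n=o(n)$,
\[
\max_{k\le k_n}\Big|\frac{\lambda_k}{\sqrt{D_{(k)}}}-1\Big|\pto0,\qquad
\max_{k\le k_n}\Big|\frac{-\lambda_{n+1-k}}{\sqrt{D_{(k)}}}-1\Big|\pto0.
\]
There is also $s>0$ such that, when $k_n\le n^s+1$, both maxima are at most $n^{-s}$ whp.
\item[(b)] For every $\gamma\in(0,1/\alpha)$ and every $t_n\to\infty$,
\[
\sup_{t_n\le t\le n^{\gamma/2}}\Big|\frac{N_\pm(t)}{nh(t^2)}-1\Big|\pto0.
\]
\item[(c)] If the empirical distribution of $\lambda_1,\dots,\lambda_n$ converges weakly in probability to a deterministic law $\mu$, then
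\[
\mu(t,\infty)\sim\mu(-\infty,-t)\sim h(t^2),\qquad t\to\infty.
\]
\end{itemize}
\end{theorem}

The limit $\mu$ exists whenever the graphs converge locally in probability \cite{Bordenave}; see \cite{vdH} for the local limits of the standard models. Part (c) is the integrated form of the prediction of \cite{DGMS}. Integration is necessary, because $\mu$ can have a dense set of atoms \cite{BES}. Part (a) does not contradict \cite{CLV}. Their model caps the expected degrees at order $\sqrt n$, so (C3) fails there when $\alpha<2$.

The eigenvectors also resemble those of stars. Let $\varphi_1,\dots,\varphi_n$ be any orthonormal eigenvectors for $\lambda_1,\dots,\lambda_n$, and put
\[
M_k(\epsilon)=\sum_{u:\,|D_u-\lambda_k^2|\le\epsilon\lambda_k^2}\varphi_k(u)^2.
\]

\begin{theorem}\label{thm:vec}
Under the assumptions of Theorem \ref{thm:main}, for every $\epsilon\in(0,1/2)$ and every sequence $1\le k_n=o(n)$,
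\[
\frac1{k_n}\sum_{k\le k_n}\Big|M_k(\epsilon)-\frac12\Big|\pto0.
\]
\end{theorem}

Bounded $k_n$ is allowed, so the theorem applies to each of the leading eigenvectors. The restriction $\sigma<\sigma_c(\alpha)$ in Theorem \ref{thm:main} cannot be relaxed, as the next example shows.

\begin{example}\label{ex:sharp}
Let $\sigma\in[\sigma_c(\alpha),\alpha)$ and $\nu>0$. Give the vertices independent uniform positions on a circle of length one, and independent weights with $\PP(W_u>x)=x^{-\alpha}$ for $x\ge1$. Join $u$ and $v$ when their distance is at most $\nu\kappa_\sigma(W_u,W_v)/n$. This graph satisfies (C1)--(C3). We show in Section \ref{sec:exproof} that for $k=\lceil\sqrt n\rceil$, whp
\begin{equation}\label{eq:ex}
\frac{\lambda_k}{\sqrt{D_{(k)}}}\ge c_0\,\nu^{\frac{\alpha}{1+\sigma}-\frac12}\Big(\frac nk\Big)^{1-\frac{\alpha}{1+\sigma}-\frac1{2\alpha}},
\end{equation}
where $c_0>0$ depends only on $\alpha$ and $\sigma$. If $\sigma>\sigma_c(\alpha)$, the exponent of $n/k$ is positive and the ratio diverges. If $\sigma=\sigma_c(\alpha)$, that exponent is zero and the exponent of $\nu$ is $(\alpha-1)/(2\alpha)>0$. The law then fails for large $\nu$. The excess eigenvalues come from cliques of nearby vertices with similar weights.
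\end{example}

\section{Tail index estimation from the spectrum}\label{sec:hill}

\subsection{Preliminaries on the Hill estimator}

Hill's estimator \cite{Hill} averages the logarithmic excesses of the $k$ largest observations over the next one. For degrees and for eigenvalues it reads
\[
H^D_k=\frac1k\sum_{i=1}^k\log\frac{D_{(i)}}{D_{(k+1)}},\qquad
H^\lambda_k=\frac1k\sum_{i=1}^k\log\frac{\lambda_i}{\lambda_{k+1}}.
\]
For $k=o(n)$ both are well defined whp under the assumptions of Theorem \ref{thm:main}. Consistency of $H^D_k$ in inhomogeneous graphs is studied in \cite{BS,CWC}. Asymptotic normality is proved in \cite{CWC2} for Chung--Lu and Norros--Reittu graphs, and in \cite{Wang} for preferential attachment.

\subsection{Hill estimation with eigenvalues}

\begin{theorem}\label{thm:hill}
Under the assumptions of Theorem \ref{thm:main}, let $1\le k_n=o(n)$.
\begin{itemize}
\item[(a)] We have $\max_{k\le k_n}|2H^\lambda_k-H^D_k|\pto0$.
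\item[(b)] There is $s>0$ such that $\max_{k\le n^s}\sqrt k\,|2H^\lambda_k-H^D_k|\pto0$.
\item[(c)] If $k_n\ge n^{s'}$ for some $s'>0$, then $H^\lambda_{k_n}\pto1/(2\alpha)$.
\end{itemize}
\end{theorem}

By (b), any central limit theorem for $\sqrt{k_n}(H^D_{k_n}-1/\alpha)$ with $k_n\le n^s$ gives one for $\sqrt{k_n}(H^\lambda_{k_n}-1/(2\alpha))$, with the variance divided by four.

\section{The standard scale-free models}\label{sec:models}

\subsection{Weighted graphs}

Let $\mathbf W_u=(W_{u1},\dots,W_{uL})$ be i.i.d.\ vectors in $(0,\infty)^L$ that are multivariate regularly varying with index $\alpha>1$. We use only that every linear combination of the coordinates with positive coefficients has a regularly varying tail of index $-\alpha$. Let $0\le\sigma<\alpha$ and $A_{uv}=\sum_{l=1}^LA_{uvl}$.

We call the graph a \emph{weighted graph} if the following holds. Given all the $\mathbf W_v$, for each fixed $u$ the variables $A_{uvl}$ with $v\ne u$ and $l\in[L]$ are independent Bernoulli variables, with means
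\begin{equation}\label{eq:weighted}
g_l\big(\xi_{uvl}\,\kappa_\sigma(W_{ul},W_{vl})/n\big).
\end{equation}
Here $g_l$ takes values in $[0,1]$ and $g_l(z)/z\to c_l\in(0,\infty)$ as $z\downarrow0$. The $\xi_{uvl}$ are functions of the weights with $\max_{u,v,l}|\xi_{uvl}-1|\pto0$. We put
\begin{equation}\label{eq:Z}
Z_u=\sum_{l=1}^Lc_l\,\EE[W_{1l}^\sigma]\,W_{ul}.
\end{equation}
This class contains the following models.

\emph{Multilayer inhomogeneous random graphs} \cite{CWC}. In layer $l$, the number of edges between $u$ and $v$ is Bernoulli or Poisson. Its parameter is a function of $W_{ul}W_{vl}/\sum_iW_{il}$ that is asymptotically linear at zero. Erase loops and repeated edges within each layer. Then \eqref{eq:weighted} holds with $\sigma=1$ and $\xi_{uvl}=n\EE[W_{1l}]/\sum_iW_{il}$. The case $L=1$ includes the Chung--Lu, erased Norros--Reittu and generalized random graphs.

\emph{Spatial graphs.} Let $L=1$, and give the vertices independent uniform positions $X_u$ in the $d$-dimensional unit torus. Join $u$ and $v$ independently with probability
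\[
\Phi\Big(\frac{\kappa_\sigma(W_u,W_v)}{n\|X_u-X_v\|_\infty^d}\Big),\qquad\text{where }0<\int_0^\infty\Phi(1/x)\,dx<\infty.
\]
For fixed $u$, the differences $X_v-X_u$ are independent and uniform. Hence \eqref{eq:weighted} holds with $\xi=1$ and $g(z)=2^dz\int_0^{2^{-d}/z}\Phi(1/x)\,dx$. The case $\sigma=1$ gives geometric inhomogeneous random graphs \cite{BKL}. General $\sigma$ gives kernel-based spatial graphs \cite{JKM}, including Example \ref{ex:sharp}.

\emph{Hyperbolic random graphs} \cite{Krioukov}. Let $\nu>0$ and $\varrho=2\log(n/\nu)$. The vertices are independent points in a hyperbolic disc of radius $\varrho$, with uniform angles and with radial density proportional to $\sinh(\alpha r/2)$. Two points are joined when their distance is at most $\varrho$. Lemma \ref{lem:hyp} shows that this is a weighted graph with $\sigma=1$.

\subsection{Configuration model and preferential attachment}

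In the \emph{erased configuration model}, $d_1,\dots,d_n$ are i.i.d.\ positive integers whose tail is regularly varying with index $-\alpha<-1$. If their sum is odd, $d_n$ is increased by one. Vertex $u$ receives $d_u$ half-edges, the half-edges are paired uniformly, and loops and repeated edges are erased.

In \emph{linear preferential attachment}, we fix $m\ge1$ and $\delta>-m$ and start from two vertices joined by $m$ edges. Each vertex $v\ge3$ sends $m$ edges to $[v-1]$, one at a time. Each edge chooses its endpoint with probability proportional to the current degree plus $\delta$. Parallel edges are kept.

\begin{theorem}\label{thm:models}
Conditions (C1)--(C3) hold in the following cases.
\begin{itemize}
\item[(a)] Weighted graphs, with their own $\alpha$ and $\sigma$, and with $h(x)=\PP(Z_1>x)$.
\item[(b)] The erased configuration model, with $\sigma=1$ and $h(x)=\PP(d_1>x)$.
\item[(c)] Linear preferential attachment, with $\alpha=2+\delta/m$, $\sigma=\alpha-1$ and
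\[
h(x)=\frac{\Gamma(m+\delta+\alpha)}{\Gamma(m+\delta)}\,x^{-\alpha}.
\]
\end{itemize}
\end{theorem}

Theorems \ref{thm:main}, \ref{thm:vec} and \ref{thm:hill} thus apply to all of these models for every $\alpha>1$, except for weighted graphs with $\sigma\ge\sigma_c(\alpha)$. For example, the Barab\'asi--Albert graph, where $\delta=0$, has $\mu(t,\infty)\sim m(m+1)t^{-4}$. For weighted graphs we also obtain the law of the extreme eigenvalues.

\begin{corollary}\label{cor:top}
Consider a weighted graph with $\sigma<\sigma_c(\alpha)$, and let $\Gamma_1<\Gamma_2<\cdots$ be the points of a unit rate Poisson process on $(0,\infty)$. For every fixed $k$,
\[
U(n)^{-1/2}(\lambda_1,\dots,\lambda_k)\Rightarrow\big(\Gamma_1^{-1/(2\alpha)},\dots,\Gamma_k^{-1/(2\alpha)}\big).
\]
If $u^*$ is a vertex of maximal degree, then $\varphi_1(u^*)^2\pto1/2$.
\end{corollary}

\section{Conclusion}\label{sec:conc}

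In the standard scale-free models with finite mean degree, the whole tail of the adjacency spectrum is determined to first order by the degrees. Neither infinite variance nor clustering changes this. Strong assortativity combined with clustering can change it, and \eqref{eq:sc} is the exact threshold within our class.

Several questions remain. We have not optimized the exponents $c$ and $s$, and above the threshold we have proved only the lower bound \eqref{eq:ex}. Theorem \ref{thm:vec} concerns an average over ranks, and in that respect it is weaker than the estimates of \cite{BK} in their setting. Finally, we have not treated $\alpha\le1$ or unbounded edge multiplicities. The latter must behave differently. In the Norros--Reittu multigraph the two largest hubs share about $n^{2/\alpha-1}$ edges, which exceeds $n^{1/(2\alpha)}$ when $\alpha<3/2$.

\section{Proofs}\label{sec:proofs}

\subsection{Weight class lemmas}\label{sec:classes}

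In this section and the next we assume (C1), (C2) and $\sigma<\sigma_c(\alpha)$. The weights are at least one, so (C2) remains true when $\sigma$ is increased. Since $\sigma_c(\alpha)>1$, we may assume that $\sigma\ge1$.

\begin{lemma}\label{lem:par}
For $\beta\in(\sigma,\alpha]$ put
\[
p=\beta-1,\quad q=\beta-\sigma,\quad\theta=\frac qp,\quad\zeta=\frac{\theta+2q-1}{1+\theta},\quad
\eta=\min\Big\{\frac\zeta2,\ \frac\theta4,\ \frac{p}{3p+2\sigma/\theta}\Big\}.
\]
There is $\beta\in(\sigma,\alpha)$ for which $0<\theta\le1$, $0<\zeta\le p$ and $c:=\beta+p\eta/2-\alpha>0$.
\end{lemma}

\begin{proof}
We have $0<\theta\le1$ because $1\le\sigma<\beta$. Hence $\theta+2q-1\le2p\theta\le p(1+\theta)$, which gives $\zeta\le p$. Next, $\zeta>0$ if and only if $q>p/(2p+1)$. At $\beta=\alpha$ this is the assumption $\sigma<\sigma_c(\alpha)$. So $\zeta$, $\eta$ and $c$ are positive at $\beta=\alpha$, and by continuity also for $\beta$ slightly below $\alpha$.
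\end{proof}

Fix this $\beta$, and fix an integer $r_0\ge2$ with $(r_0-1)\eta/8\ge2+2p$. Let $\Omega_n\in\cF_n$ be the event on which the bound in (C1) holds for $\beta$ and the bounds in (C2) hold for all $r\le r_0$. Write $\EE_n$ for conditional expectation given $\cF_n$. All estimates of $\EE_n$ below are made on $\Omega_n$.

The letters $a,b$ now range over $\{1,2,4,\dots\}$. Define
\[
V_a=\{u:a\le w_u<2a\},\qquad\Delta(a,b)=\kappa_\sigma(a,b)\,b^{-\beta}.
\]
Explicitly,
\begin{equation}\label{eq:Delta}
\Delta(a,b)=a^\sigma b^{-p}\quad\text{and}\quad\Delta(b,a)=b\,a^{-q}\qquad\text{for }a\le b.
\end{equation}

\begin{lemma}\label{lem:class}
\begin{itemize}
\item[(a)] On $\Omega_n$ we have $|V_a|\le Kna^{-\beta}$. For $u\in V_a$ and every $b$,
\[
\EE_nD(u,V_b)\le C\Delta(a,b),\qquad \EE_n\big[D(u,V_b)^{r_0}\big]\le C\big(1\vee\Delta(a,b)\big)^{r_0}.
\]
\item[(b)] We have $\Delta(a,b)\le a$ for all $a,b$. If $a\le b$, then $\Delta(a,b)\Delta(b,a)\le(ba^\theta)^{1-2\eta}$.
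\end{itemize}
\end{lemma}

\begin{proof}
The bound on $|V_a|$ follows from (C1). For $u\in V_a$ and $v\in V_b$ we have $\kappa_\sigma(w_u,w_v)\le2^{1+\sigma}\kappa_\sigma(a,b)$. By (C2), the $r$th factorial moment of $D(u,V_b)$ is therefore at most $C\Delta(a,b)^r$ for $r\le r_0$. Part (a) follows because $x^{r_0}$ is a linear combination of $(x)_1,\dots,(x)_{r_0}$.

For (b), let $a\le b$ and note that $\sigma=p+1-q$. By \eqref{eq:Delta}, $\Delta(b,a)\le b$ and $\Delta(a,b)\le a^{1-q}\le a$. Since $\zeta\le p$ and $(1+\theta)(1-\zeta)=2-2q$,
\[
\Delta(a,b)\Delta(b,a)=(b/a)^{1-p}a^{2-2q}\le(b/a)^{1-\zeta}a^{(1+\theta)(1-\zeta)}=(ba^\theta)^{1-\zeta}.
\]
Finally, $\zeta\ge2\eta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dec}}

An edge has \emph{type} $(a,b)$, with $a\le b$, if it joins $V_a$ to $V_b$. By Lemma \ref{lem:class}(a) and \eqref{eq:Delta}, the conditional expected number of such edges is at most
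\begin{equation}\label{eq:type}
C|V_b|\Delta(b,a)\le Cn\,b^{-p}a^{-q}=Cn\,(ba^\theta)^{-p}.
\end{equation}
These bounds sum to at most $Cn$. For $y$ below any fixed $y_0$ we may therefore take $Y=A$ and $F=Q=0$. From now on $y$ is large. Call an edge of type $(a,b)$
\begin{itemize}
\item \emph{rare} if $ba^\theta>y^{1+\eta}$;
\item \emph{light} if $ba^\theta\le y^{1+\eta}$ and $b\le y^{1-\eta}$;
\item a \emph{hub edge} if $ba^\theta\le y^{1+\eta}$ and $b>y^{1-\eta}$.
\end{itemize}

\emph{Step 1: rare edges.} Put all rare edges in $Y$. Let $p'=p(1+\eta/2)/(1+\eta)$, so that $p'<p$. By \eqref{eq:type}, their conditional expected number is at most
\[
Cn\,y^{-(1+\eta)p'}\sum_{a,b}(ba^\theta)^{-(p-p')}\le Cn\,y^{-p(1+\eta/2)}.
\]

\emph{Step 2: light edges.} For $u\in V_a$, call the pair $(u,b)$ \emph{crowded} if
\[
D(u,V_b)>y^{\eta/8}\big(1\vee\Delta(a,b)\big).
\]
Put a light edge between $u\in V_a$ and $v\in V_b$ in $Y$ if $(u,b)$ or $(v,a)$ is crowded. For $a\le y$, Lemma \ref{lem:class} gives
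\[
\EE_n\big[D(u,V_b)1_{\{(u,b)\text{ crowded}\}}\big]\le Cy^{-(r_0-1)\eta/8}\big(1\vee\Delta(a,b)\big)\le Cy^{-1-2p}.
\]
There are at most $1+\log_2y$ classes $b\le y$. Summing over $u$ and $b$, this step adds at most $Cny^{-2p}$ edges to $Y$ in conditional expectation.

The other light edges form $Q$. Let $Q_{ab}$ be its block with rows in $V_a$ and columns in $V_b$, where $a\le b$. The row sums of this block are at most $y^{\eta/8}(1\vee\Delta(a,b))$, and its column sums are at most $y^{\eta/8}(1\vee\Delta(b,a))$. If the block is nonzero, its type is light. Lemma \ref{lem:class}(b) then gives
\[
\|Q_{ab}\|^2\le y^{\eta/4}\max\big\{b,\ (ba^\theta)^{1-2\eta}\big\}\le y^{\eta/4}\,y^{1-\eta},
\]
since $0<1-2\eta$ and $(1+\eta)(1-2\eta)\le1-\eta$. The transposed blocks have the same norms. Thus, for large $y$,
\[
\|Q\|\le(1+\log_2y)^2\,y^{1/2-3\eta/8}\le\sqrt y.
\]

\emph{Step 3: hub edges.} Let $\cH$ be the union of the classes $V_b$ with $b>y^{1-\eta}$. A hub edge of type $(a,b)$ has $a<y^{2\eta/\theta}\le y^{1/2}\le y^{1-\eta}$. So it has exactly one endpoint $v$ outside $\cH$. Put the edge in $Y$ if $D(v,\cH)\ge2$, and in $F$ otherwise. Then $F$ is a star forest with centre set $\cH$.

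For $v\in V_a$ with $a<y^{2\eta/\theta}$ we have
\[
\frac1n\sum_{u\in\cH}\kappa_\sigma(w_v,w_u)\le C\sum_{b>y^{1-\eta}}a^\sigma b^{-p}\le Ca^\sigma y^{-p(1-\eta)}.
\]
At most $(D(v,\cH))_2$ edges at $v$ go into $Y$ in this step. By (C2) with $r=2$, their total conditional expectation is at most
\[
Cy^{-2p(1-\eta)}\sum_{a<y^{2\eta/\theta}}n\,a^{2\sigma-\beta}\le Cn\,y^{-2p(1-\eta)+2\eta\sigma/\theta}\le Cn\,y^{-p(1+\eta)}.
\]
The first inequality uses $\sum_aa^{\sigma-\beta}<\infty$, and the second uses $\eta(3p+2\sigma/\theta)\le p$.

Altogether, $Y$ has at most $Cny^{-p(1+\eta/2)}=Cny^{1-\alpha-c}$ edges in conditional expectation. Since $\|Y\|_{\HS}^2$ is at most $2m$ times the number of edges of $Y$, this proves \eqref{eq:dec}. \qed

\subsection{Comparison with the star forest}

The next lemma is deterministic.

\begin{lemma}\label{lem:comp}
Let $y\ge1$, and let $A=F+Q+Y$ be a partition of the edges in which $F$ is a star forest and $\|Q\|^2\le y$. Put $R=\lfloor\|Y\|_{\HS}^2/y\rfloor$.
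\begin{itemize}
\item[(a)] For $t\ge2\sqrt y$,
\[
N_D\big((t+3\sqrt y)^2\big)-2R\le N_\pm(t)\le N_D\big((t-2\sqrt y)^2\big)+R.
\]
\item[(b)] If $R=0$ and $k\le n/2$, then $\lambda_k$ and $-\lambda_{n+1-k}$ both lie within $4\sqrt y$ of $\sqrt{D_{(k)}}$.
\item[(c)] If $\epsilon\in(0,1/2)$ and $\lambda_j\ge3\sqrt{y/\epsilon}$, then
\[
\frac1j\sum_{k\le j}\Big|M_k(\epsilon)-\frac12\Big|\le\frac{\sqrt y}{\lambda_j}+\frac{40y}{\epsilon^2\lambda_j^2}+\frac{2R}j.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $\cH$ be the centre set of $F$, and let $f_u$ be the degree of $u$ in $F$. Let $\mathcal X$ be the set of vertices whose degree in $Y$ exceeds $y$. The entries of $Q$ and $Y$ are nonnegative integers, so each entry is at most its square. Hence $|\mathcal X|\le R$, and every degree in $Q$ is at most $\|Q\|^2\le y$. It follows that
\begin{equation}\label{eq:fD}
f_u\le D_u\ \text{ for all }u,\qquad D_u\le f_u+2y\ \text{ for }u\notin\mathcal X.
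\end{equation}
At most $R$ eigenvalues of $Y$ exceed $\sqrt y$ in modulus. So $A-F$ is the sum of a symmetric matrix of norm at most $2\sqrt y$ and a symmetric matrix of rank at most $R$.

(a) The last observation gives
\[
\#\{u\in\cH:f_u>(t+2\sqrt y)^2\}-R\le N_\pm(t)\le\#\{u\in\cH:f_u>(t-2\sqrt y)^2\}+R.
\]
The upper bound now follows from \eqref{eq:fD}. If $u\notin\mathcal X$ and $D_u>(t+3\sqrt y)^2$, then $f_u>(t+2\sqrt y)^2>1$, so $u\in\cH$. This gives the lower bound.

(b) Here $\mathcal X$ is empty and $\|A-F\|\le2\sqrt y$. Put $f'_u=f_u1_{\{u\in\cH\}}$, so that $f'_u\le D_u\le f'_u+3y$. For $k\le n/2$, the $k$th largest and $k$th smallest eigenvalues of $F$ are $\pm(f'_{(k)})^{1/2}$. The claim follows because $2+\sqrt3<4$.

(c) Since $\sum_k\|Y\varphi_k\|^2=\|Y\|_{\HS}^2$, at most $R$ indices $k$ have $\|Y\varphi_k\|^2>y$. Take any other $k\le j$, and write $\lambda=\lambda_k$ and $\varphi=\varphi_k$. The vector $z=(F-\lambda)\varphi=-(Q+Y)\varphi$ satisfies $\|z\|\le2\sqrt y$.

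Let $J$ be the diagonal matrix with entries $1$ on $\cH$ and $-1$ elsewhere. Then $JF=-FJ$, so $\langle J\varphi,F\varphi\rangle=0$. Thus $\lambda|\langle J\varphi,\varphi\rangle|\le\|z\|$, which gives
\begin{equation}\label{eq:half}
\Big|\sum_{u\in\cH}\varphi(u)^2-\frac12\Big|\le\frac{\sqrt y}\lambda.
\end{equation}
For $u\in\cH$, the $u$th coordinate of the identity $(F^2-\lambda^2)\varphi=(F+\lambda)z$ reads
\[
(f_u-\lambda^2)\varphi(u)=\lambda z(u)+\sum_vF_{uv}z(v).
\]
Suppose that $u\in\cH\setminus\mathcal X$ and $|D_u-\lambda^2|>\epsilon\lambda^2$. By \eqref{eq:fD} we have $|f_u-\lambda^2|\ge\epsilon\lambda^2/2$, and therefore
\[
\frac{\lambda^2+f_u}{(f_u-\lambda^2)^2}\le\frac{10}{\epsilon^2\lambda^2}.
\]
By the Cauchy--Schwarz inequality, $\varphi(u)^2$ is at most $10/(\epsilon^2\lambda^2)$ times the sum of $z(v)^2$ over the star of $u$, including its centre. The stars are disjoint, so these vertices $u$ carry total mass at most $40y/(\epsilon^2\lambda^2)$.

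Conversely, if $u\notin\mathcal X$ and $|D_u-\lambda^2|\le\epsilon\lambda^2$, then $f_u\ge\lambda^2/2-2y>1$, so $u\in\cH$. Combining these two facts with \eqref{eq:half},
\[
\Big|M_k(\epsilon)-\frac12\Big|\le\frac{\sqrt y}{\lambda}+\frac{40y}{\epsilon^2\lambda^2}+\sum_{u\in\mathcal X}\varphi_k(u)^2.
\]
The last terms sum over $k$ to at most $|\mathcal X|\le R$. Each of the at most $R$ excluded indices contributes at most $1/2$. This proves (c).
\end{proof}

Write $R(y)$ for the integer $R$ obtained from the decomposition of Theorem \ref{thm:dec} at scale $y$. By \eqref{eq:dec},
\begin{equation}\label{eq:R}
\EE\big[R(y)1_{\Omega_n}\big]\le Cny^{-\alpha-c}.
\end{equation}

\subsection{Proofs of Theorems \ref{thm:main}, \ref{thm:vec} and \ref{thm:hill}}

We first record how to pass from tail counts to order statistics.

\begin{lemma}\label{lem:inv}
Let $T_1\ge\dots\ge T_n$ be random variables whose counting function $N(x)=\#\{k:T_k>x\}$ satisfies the convergence in (C3). For every $s>0$ and every $k_n=o(n)$,
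\[
\max_{n^s\le k\le k_n}\Big|\frac{T_k}{U(n/k)}-1\Big|\pto0.
\]
\end{lemma}

\begin{proof}
We may assume that $s<1$. Fix $\epsilon\in(0,1)$ and $\gamma\in((1-s)/\alpha,1/\alpha)$. For large $n$, all the points $(1\pm\epsilon)U(n/k)$ lie between $(1-\epsilon)U(n/k_n)$, which tends to infinity, and $n^\gamma$. Hence $N((1\pm\epsilon)U(n/k))/k\pto(1\pm\epsilon)^{-\alpha}$, uniformly in $k$. So whp, for all $k$ in the range,
\[
N\big((1+\epsilon)U(n/k)\big)<k<N\big((1-\epsilon)U(n/k)\big).
\]
These inequalities give $|T_k/U(n/k)-1|\le\epsilon$.
\end{proof}

Fix $\rho\in(\alpha/(\alpha+c),1)$, and define $c'>0$ by $\rho(\alpha+c)=\alpha+2c'$. Also fix
\[
\frac1{\alpha+c}<\gamma_0<\gamma_1<\frac1\alpha,\qquad0<s<\min\Big\{1-\alpha\gamma_1,\ \frac{\gamma_1-\gamma_0}2\Big\}.
\]
By \eqref{eq:R}, $\PP(R(n^{\gamma_0})\ge1)\to0$. By (C3), $N_D(n^{\gamma_1})\ge n^s+1$ whp. Thus whp
\begin{equation}\label{eq:top}
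R(n^{\gamma_0})=0\qquad\text{and}\qquad D_{(k)}>n^{\gamma_1}\ \text{ for all }k\le n^s+1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We begin with (b). Let $i_n=\lfloor\log_2t_n^2\rfloor$. By \eqref{eq:R} and Markov's inequality,
\[
\PP\big(R(2^{\rho i})>n2^{-i(\alpha+c')}\text{ for some }i\ge i_n\big)\le\PP(\Omega_n^c)+C\sum_{i\ge i_n}2^{-ic'}\to0.
\]
Given $t\ge t_n$, choose $i$ with $2^i\le t^2<2^{i+1}$, and apply Lemma \ref{lem:comp}(a) with $y=2^{\rho i}\le t^{2\rho}$. Whp, for all $t\ge t_n$,
\[
N_D\big((t+3t^\rho)^2\big)-Cnt^{-2(\alpha+c')}\le N_\pm(t)\le N_D\big((t-2t^\rho)^2\big)+Cnt^{-2(\alpha+c')}.
\]
As $t\to\infty$ we have $t^{-2(\alpha+c')}=o(h(t^2))$ and $h((t+O(t^\rho))^2)\sim h(t^2)$. Part (b) follows from (C3), applied with $x_n=t_n^2/2$ and a slightly larger $\gamma$.

For (a), consider first $k\le n^s+1$. By \eqref{eq:top} and Lemma \ref{lem:comp}(b), whp both relative errors are at most $4n^{(\gamma_0-\gamma_1)/2}\le n^{-s}$. For $n^s\le k\le k_n$, apply Lemma \ref{lem:inv} to the three sequences $D_{(k)}$, $(\lambda_k\vee0)^2$ and $(\lambda_{n+1-k}\wedge0)^2$. Its hypothesis holds by (C3) and part (b). All three sequences are therefore uniformly asymptotic to $U(n/k)$ in this range.

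For (c), let $\tau_i\to\infty$ be any sequence of continuity points of $\mu$. For each fixed $i$ we have $N_+(\tau_i)/n\pto\mu(\tau_i,\infty)$. Suppose that $|\mu(\tau_i,\infty)/h(\tau_i^2)-1|\ge\epsilon>0$ for all $i$. Choose $i(n)\to\infty$ so slowly that $t_n=\tau_{i(n)}$ satisfies $t_n\le n^{1/(4\alpha)}$ for large $n$, and
\[
\frac{N_+(t_n)/n-\mu(t_n,\infty)}{h(t_n^2)}\pto0.
\]
This contradicts (b). So $\mu(t,\infty)\sim h(t^2)$ along continuity points. Monotonicity and regular variation extend this to all $t$. The negative tail is handled in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vec}]
Passing to subsequences, we may assume that either $k_n\le n^s$ for all $n$, or $k_n>n^s$ for all $n$. We apply Lemma \ref{lem:comp}(c) with $j=k_n$. It is enough to choose $y$ so that $y/\lambda_{k_n}^2\pto0$ and $R(y)/k_n\pto0$; note that $\lambda_{k_n}>0$ whp.

In the first case take $y=n^{\gamma_0}$. Both limits follow from \eqref{eq:top} and Theorem \ref{thm:main}(a). In the second case put $x=U(n/k_n)$ and $y=x^\rho$. Then $\lambda_{k_n}^2/x\pto1$ by Lemma \ref{lem:inv}, and \eqref{eq:R} gives
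\[
\EE[R(y)1_{\Omega_n}]\le Cnx^{-\alpha-2c'}=o(nh(x))=o(k_n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hill}]
We have
\[
|2H^\lambda_k-H^D_k|\le2\max_{i\le k+1}\big|\log(\lambda_i^2/D_{(i)})\big|.
\]
Parts (a) and (b) therefore follow from the two statements of Theorem \ref{thm:main}(a).

For (c), it suffices to show that $H^D_k\pto1/\alpha$ for $k=k_n$. We use the identity
\[
H^D_k=\frac1k\int_{D_{(k+1)}}^\infty N_D(x)\frac{dx}x.
\]
Choose $\gamma\in(0,1/\alpha)$ with $1-\alpha\gamma<s'$. Then $U(n/k)=o(n^\gamma)$, and $nh(n^\gamma)\log n=o(k)$. All degrees are at most $mn$, so the range $x>n^\gamma$ contributes at most $N_D(n^\gamma)\log(mn)/k\pto0$. By Lemma \ref{lem:inv}, $D_{(k+1)}/U(n/k)\pto1$. By (C3), the remaining range contributes
\[
(1+o_p(1))\frac nk\int_{D_{(k+1)}}^{n^\gamma}h(x)\frac{dx}x=(1+o_p(1))\frac{n\,h(U(n/k))}{\alpha k}\pto\frac1\alpha.\qedhere
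\]
\end{proof}

\subsection{Degree approximation in the standard models}

We obtain (C3) by comparing the degrees with independent variables, following the approach of \cite{BS,CWC}.

\begin{lemma}\label{lem:transfer}
Let $Z_1,\dots,Z_n$ be independent nonnegative variables, whose laws may depend on $n$. Let $h$ be nonincreasing and regularly varying with index $-\alpha$. Suppose that $\sum_u\PP(Z_u>x)\sim nh(x)$ uniformly on $[x_n,n^\gamma]$, whenever $x_n\to\infty$ and $\gamma<1/\alpha$. Put
\[
B_\epsilon(x)=\#\{u:|D_u-Z_u|>\epsilon(x\vee Z_u)\}.
\]
Suppose that for every $\epsilon\in(0,1/2)$ there are $c_1,C>0$ and events $\Omega_n'$ with $\liminf_n\PP(\Omega_n')\ge1-\epsilon$ such that
\begin{equation}\label{eq:B}
\EE\big[B_\epsilon(x)1_{\Omega_n'}\big]\le C\big(1+nx^{-\alpha-c_1}\big),\qquad1\le x\le n^{1/\alpha}.
\end{equation}
Then (C3) holds.
\end{lemma}

\begin{proof}
Fix $\epsilon$, a sequence $x_n\to\infty$ and $\gamma<\gamma'<1/\alpha$. Choose $c_2\in(0,c_1)$ with $\gamma'(\alpha+c_2)<1$, and note that $h(x)\ge x^{-\alpha-c_2}$ for large $x$. Let $N_Z(x)=\#\{u:Z_u>x\}$. Let $\mathcal G$ consist of the integer powers of $1-\epsilon$ that lie in $[x_n/4,n^{\gamma'}]$.

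Consider the event that $\Omega_n'$ occurs and that, for some $x\in\mathcal G$, either $|N_Z(x)-\EE N_Z(x)|$ or $B_\epsilon(x)$ exceeds $\epsilon nh(x)$. By the inequalities of Chebyshev and Markov, its probability is at most
\[
C\sum_{x\in\mathcal G}\Big(\frac1{nh(x)}+\frac{x^{-\alpha-c_1}}{h(x)}\Big)\le C\sum_{x\in\mathcal G}\Big(\frac{x^{\alpha+c_2}}n+x^{c_2-c_1}\Big)\to0.
\]
For $x\in[x_n,n^\gamma]$, let $x_-\le x<x_+$ be the neighbouring points of $\mathcal G$. The definition of $B_\epsilon$ gives
\[
N_Z\big(x_+/(1-\epsilon)\big)-B_\epsilon(x_+)\le N_D(x)\le N_Z\big((1-\epsilon)x_-\big)+B_\epsilon(x_-).
\]
For large $n$, all four arguments lie in $\mathcal G$. So with probability at least $1-\epsilon-o(1)$, the supremum in (C3) is at most $\epsilon$ times a constant depending only on $\alpha$. Since $\epsilon$ is arbitrary, (C3) follows.
\end{proof}

The next bound is how we check \eqref{eq:B} when the edges at a vertex are conditionally independent.

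\begin{lemma}\label{lem:chernoff}
Let $D$ be a sum of independent Bernoulli variables, with mean $\Lambda$. Let $x>0$, $z\ge0$ and $\epsilon\in(0,1)$. If $|\Lambda-z|\le\epsilon(x\vee z)/4$, then
\[
\PP\big(|D-z|>\epsilon(x\vee z)\big)\le2e^{-\epsilon^2x/48}.
\]
\end{lemma}

\begin{proof}
We have $x\vee\Lambda\le2(x\vee z)$, so the event implies $|D-\Lambda|>t$ with $t=\epsilon(x\vee\Lambda)/4$. Now apply Bernstein's inequality $\PP(|D-\Lambda|>t)\le2\exp(-t^2/(2\Lambda+2t/3))$.
\end{proof}

\subsubsection{Weighted graphs}

\begin{proof}[Proof of Theorem \ref{thm:models}(a)]
Let $\cF_n$ be generated by the weight vectors, and put $w_u=1\vee\max_lW_{ul}$. The law of large numbers gives (C1). We have $g_l(z)\le Cz$, the kernel is nondecreasing in each argument, and whp all $\xi_{uvl}\le2$. Given $\cF_n$, the variable $D(u,S)$ is a sum of independent Bernoulli variables. Its mean is whp at most $Cn^{-1}\sum_{v\in S}\kappa_\sigma(w_u,w_v)$, for all $u$ and $S$. This gives (C2).

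Let $\Lambda_u=\EE[D_u\mid\cF_n]$, and let $Z_u$ be as in \eqref{eq:Z}. We claim that for every $\epsilon>0$ there is $C_\epsilon$ such that whp
\begin{equation}\label{eq:mean}
|\Lambda_u-Z_u|\le\epsilon Z_u/8+C_\epsilon\qquad\text{for all }u.
\end{equation}
It suffices to treat one layer, and we drop its index from $W_{ul}$. Put $\sigma'=\sigma\vee1<\alpha$. Given $\epsilon'>0$, choose $T\ge1$ with $\EE[W_1^{\sigma'}1_{\{W_1>T\}}]<\epsilon'$.

Suppose first that $W_u>T$. For $W_v\le T$ we have
\[
\kappa_\sigma(W_u,W_v)/n=W_uW_v^\sigma/n\le T^\sigma\max_iW_i/n\pto0.
\]
So these vertices $v$ contribute $W_u\big(c_l\EE[W_1^\sigma1_{\{W_1\le T\}}]+o_p(1)\big)$ to $\Lambda_u$, uniformly in $u$. For $W_v>T$ we have $\kappa_\sigma(W_u,W_v)\le W_uW_v^{\sigma'}$. Whp these vertices contribute at most $C\epsilon'W_u$, where $C$ does not depend on $T$. If instead $W_u\le T$, the contribution of the layer is at most $Cn^{-1}\sum_v\kappa_\sigma(T,W_v)$, which is bounded by a constant whp. Taking $\epsilon'$ small proves \eqref{eq:mean}.

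Let $\Omega_n'\in\cF_n$ be the event \eqref{eq:mean}. For $x\ge8C_\epsilon/\epsilon$, Lemma \ref{lem:chernoff} applies conditionally on $\cF_n$ and gives
\begin{equation}\label{eq:Bw}
\EE[B_\epsilon(x)1_{\Omega_n'}]\le2ne^{-\epsilon^2x/48}.
\end{equation}
For smaller $x$, the bound $B_\epsilon(x)\le n$ suffices. Thus \eqref{eq:B} holds, and Lemma \ref{lem:transfer} gives (C3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:top}]
Take $x=n^{1/(2\alpha)}$ in \eqref{eq:Bw}. Whp $|D_u-Z_u|\le\epsilon(x\vee Z_u)$ for all $u$, and the same inequalities then hold between the order statistics. For i.i.d.\ regularly varying variables, $(Z_{(i)}/U(n))_{i\le k}\Rightarrow(\Gamma_i^{-1/\alpha})_{i\le k}$ \cite{Resnick}. Since $x=o(U(n))$, the ordered degrees have the same limit. The first claim follows from Theorem \ref{thm:main}(a).

The ratio $D_{(2)}/D_{(1)}$ converges in law to a variable that is almost surely less than one. On the event that $D_{(2)}<(1-2\epsilon)D_{(1)}$ and $|\lambda_1^2/D_{(1)}-1|\le\epsilon/4$, we have $M_1(\epsilon)=\varphi_1(u^*)^2$. The limiting probability of this event tends to one as $\epsilon\downarrow0$. The second claim now follows from Theorem \ref{thm:vec} with $k_n=1$.
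\end{proof}

\begin{lemma}\label{lem:hyp}
For $\alpha>1$, the hyperbolic random graph is a weighted graph with $L=1$, $\sigma=1$ and $g(z)=(2/\pi)\arcsin(1\wedge\nu z)$.
\end{lemma}

\begin{proof}
Let $r_u$ be the radius of $u$, and put
\[
W_u=\Big(\frac{\cosh(\alpha\varrho/2)-1}{\cosh(\alpha r_u/2)-1}\Big)^{1/\alpha}
=e^{(\varrho-r_u)/2}\Big(\frac{1-e^{-\alpha\varrho/2}}{1-e^{-\alpha r_u/2}}\Big)^{2/\alpha}.
\]
These variables are i.i.d.\ with $\PP(W_u>x)=x^{-\alpha}$ for $x\ge1$. Since $e^{r_u/2}\ge n/(\nu W_u)$ and $\max_uW_u/n\pto0$, we have $\min_ur_u\pto\infty$. Hence $W_u=(1+o_p(1))e^{(\varrho-r_u)/2}$, uniformly in $u$.

Two points with angular difference $\vartheta\in[0,\pi]$ are at a distance whose hyperbolic cosine is $\cosh(r_u-r_v)+2\sinh r_u\sinh r_v\sin^2(\vartheta/2)$. Given the radii, the edges at $u$ are therefore independent, with probabilities $(2/\pi)\arcsin(1\wedge\sqrt{\Xi_{uv}})$. Here
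\[
\Xi_{uv}=\frac{\cosh\varrho-\cosh(r_u-r_v)}{2\sinh r_u\sinh r_v}=(1+o_p(1))e^{\varrho-r_u-r_v}=(1+o_p(1))\Big(\frac{\nu W_uW_v}n\Big)^2.
\]
The errors are uniform in $u,v$ because $|r_u-r_v|\le\varrho-\min_ir_i$.
\end{proof}

\subsubsection{The erased configuration model}

\begin{proof}[Proof of Theorem \ref{thm:models}(b)]
Let $\cF_n$ be generated by the $d_u$, and put $w_u=d_u$. The law of large numbers gives (C1). Let $A^*$ and $D^*$ refer to the multigraph before erasure. Put $\ell=\sum_ud_u\ge n$ and $d_S=\sum_{v\in S}d_v$. For $u\notin S$ and $n\ge4r$,
\begin{equation}\label{eq:CM}
\EE\big[(D^*(u,S))_r\mid\cF_n\big]=\frac{(d_u)_r(d_S)_r}{(\ell-1)(\ell-3)\cdots(\ell-2r+1)}\le\Big(\frac{2d_ud_S}n\Big)^r.
\end{equation}
Since $D(u,S)\le D^*(u,S)$, this gives (C2) with $\sigma=1$.

Let $Z_u$ be the original i.i.d.\ degrees, so that $Z_u=d_u$ except possibly for $u=n$. Put $\omega=(\alpha-1)/4$. Let $\Omega_n'$ be the event in (C1), for a $\beta\in(1,\alpha)$ to be chosen. For $1\le x\le n^{1/\alpha}$,
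\[
0\le d_u-D_u\le D^*\big(u,\{v\ne u:d_v>x^\omega\}\big)+\sum_{v\ne u:\,d_v\le x^\omega}(A^*_{uv})_2+2\,\#\{\text{loops at }u\}.
\]
The conditional expected number of loops at $u$ is at most $d_u^2/n$. On $\Omega_n'$, \eqref{eq:CM} bounds the conditional expectation of the right side by
\[
Cd_u\big(x^{-\omega(\beta-1)}+d_ux^\omega/n\big).
\]
If $d_u\le x^{1+\omega}$, then $d_ux^\omega/n\le x^{-2\omega}$. The bound is then at most $Cd_ux^{-c_3}$, where $c_3=\omega\min\{\beta-1,2\}$.

A vertex $u\ne n$ counted by $B_\epsilon(x)$ has $d_u>\epsilon x$ and $d_u-D_u>\epsilon d_u$. By Markov's inequality, on $\Omega_n'$,
\[
\EE[B_\epsilon(x)\mid\cF_n]\le1+\#\{u:d_u>x^{1+\omega}\}+Cx^{-c_3}\#\{u:d_u>\epsilon x\}\le1+Cn\big(x^{-\beta(1+\omega)}+x^{-\beta-c_3}\big).
\]
For $\beta$ close to $\alpha$, both $\beta(1+\omega)$ and $\beta+c_3$ exceed $\alpha$. Lemma \ref{lem:transfer} gives (C3).
\end{proof}

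\subsubsection{Preferential attachment}

We use the P\'olya urn representation of Berger, Borgs, Chayes and Saberi \cite{BBCS}, in the form given for all $\delta>-m$ in \cite[Theorem 5.10]{vdH}. Let $\psi_1=1$, and for $j\ge2$ let
\[
\psi_j\sim\mathrm{Beta}\big(m+\delta,\ (2j-3)m+(j-1)\delta\big)
\]
be independent. Given $\psi=(\psi_j)$, let the $m$ edges of every vertex $v\ge2$ choose their endpoints independently, each choosing $u<v$ with probability
\[
P_{uv}=\psi_u\prod_{u<j<v}(1-\psi_j).
\]
The resulting graph has the law of the preferential attachment graph.

\begin{proof}[Proof of Theorem \ref{thm:models}(c)]
Put $\chi=1-1/\alpha$. The two parameters of $\psi_j$ sum to $m(\alpha j-2)$, and $m+\delta=m\alpha\chi$. The moment formula for the beta law gives, for every integer $r\ge1$,
\begin{equation}\label{eq:beta}
\EE\psi_j^r\le Cj^{-r},\qquad\EE(1-\psi_j)^r=1-r\chi/j+O(j^{-2}).
\end{equation}
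Let $\cF_n$ be trivial, and put $w_u=(n/u)^{1/\alpha}$. Then (C1) holds. By independence and \eqref{eq:beta}, for $u<v$,
\[
(\EE P_{uv}^r)^{1/r}\le Cu^{-1}(u/v)^\chi=C\kappa_{\alpha-1}(w_u,w_v)/n.
\]
Given $\psi$, the variable $D(u,S)$ is a sum of independent Bernoulli variables, with mean $m\sum_{v\in S}P_{u\wedge v,\,u\vee v}$. Its $r$th factorial moment is at most the expected $r$th power of this mean. Minkowski's inequality now gives (C2).

For (C3), put $G_u=m\alpha u\psi_u$ and $Z_u=G_u(n/u)^{1/\alpha}$. The $G_u$ are independent, and each of their moments is bounded uniformly in $u$. As $u\to\infty$, they converge in law to a Gamma variable $G$ with shape $m+\delta$ and scale one. Take any sequence $x\to\infty$ with $x\le n^\gamma$, where $\gamma<1/\alpha$, and put $z=nx^{-\alpha}$. Then $z\to\infty$ and $n/z\to\infty$. By dominated convergence, with the bound $C(1\wedge t^{-2})$,
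\[
\frac1z\sum_u\PP(Z_u>x)=\int_0^{n/z}\PP\big(G_{\lceil zt\rceil}^\alpha>\lceil zt\rceil/z\big)\,dt\to\EE G^\alpha=\frac{\Gamma(m+\delta+\alpha)}{\Gamma(m+\delta)}.
\]
This is the first hypothesis of Lemma \ref{lem:transfer}.

By \eqref{eq:beta} and Kolmogorov's convergence criterion, the series $\sum_j(\psi_j-\chi/j)$ and $\sum_j\psi_j^2$ converge almost surely. Hence so does $\sum_{j\ge2}(\log(1-\psi_j)+\chi/j)$. Given $\epsilon$, we can therefore choose $u_0\ge2$ such that the event
\[
\Omega'=\Big\{\Big|(v/u)^\chi\prod_{u<j<v}(1-\psi_j)-1\Big|\le\epsilon/8\ \text{ for all }v>u\ge u_0\Big\}
\]
has probability at least $1-\epsilon$. For $u\ge2$, the conditional mean of $D_u$ given $\psi$ is $\Lambda_u=m+m\sum_{v=u+1}^nP_{uv}$. Also $\sum_{v=u+1}^nv^{-\chi}=\alpha n^{1/\alpha}+O(u^{1/\alpha})$. Thus on $\Omega'$,
\[
|\Lambda_u-Z_u|\le\epsilon Z_u/8+C_0(1+G_u),\qquad u_0\le u\le n,
\]
for a constant $C_0$. Lemma \ref{lem:chernoff}, applied conditionally on $\psi$, covers every $u\ge u_0$ with $C_0(1+G_u)\le\epsilon x/8$. The moment bounds on $G_u$ then give
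\[
\EE[B_\epsilon(x)1_{\Omega'}]\le u_0+Cnx^{-\alpha-1}+2ne^{-\epsilon^2x/48}.
\]
This proves \eqref{eq:B}, and hence (C3).
\end{proof}

\subsection{Proof of \eqref{eq:ex} in Example \ref{ex:sharp}}\label{sec:exproof}

The graph is a weighted graph with $g(z)=1\wedge2\nu z$. Theorem \ref{thm:models}(a) holds for every $\sigma<\alpha$, so (C1)--(C3) hold. By Lemma \ref{lem:inv},
\begin{equation}\label{eq:exD}
D_{(k)}=(1+o_p(1))\,2\nu\,\EE[W_1^\sigma]\,(n/k)^{1/\alpha}.
\end{equation}

Put $\ell=1/(2k(2+2^{1+\sigma}))$, and define $a$ by $\nu a^{1+\sigma}=n\ell$. Place $2k$ equally spaced arcs of length $\ell$ on the circle. The gaps between them are longer than $2^{1+\sigma}\ell$. Consider the vertices that lie in these arcs and have weights in $[a,2a]$. For two such vertices, $\nu\kappa_\sigma(W_u,W_v)/n$ lies in $[\ell,2^{1+\sigma}\ell]$. So they are adjacent if and only if they lie in the same arc. These vertices therefore induce a disjoint union of $2k$ cliques, some possibly empty.

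The size of each clique is binomial with mean $(1-2^{-\alpha})\nu a^{1+\sigma-\alpha}$. This mean tends to infinity, because $a\to\infty$ and $\sigma>\alpha-1$. Since $1-2^{-\alpha}>1/2$, each size exceeds $1+\nu a^{1+\sigma-\alpha}/2$ whp. By Markov's inequality, whp at least $k$ of the cliques are that large. A clique on $j$ vertices has the eigenvalue $j-1$, so Cauchy's interlacing theorem gives
\[
\lambda_k\ge\frac\nu2\,a^{1+\sigma-\alpha}=c_0'\,\nu^{\frac\alpha{1+\sigma}}\Big(\frac nk\Big)^{1-\frac\alpha{1+\sigma}},
\]
where $c_0'>0$ depends only on $\alpha$ and $\sigma$. Dividing by the square root of \eqref{eq:exD} proves \eqref{eq:ex}. \qed

\begin{thebibliography}{99}

\bibitem{BBCS} N. Berger, C. Borgs, J. T. Chayes and A. Saberi (2014). Asymptotic behavior and distributional limits of preferential attachment graphs. \emph{Ann. Probab.} \textbf{42} 1--40.

\bibitem{BES} S. Bhamidi, S. N. Evans and A. Sen (2012). Spectra of large random trees. \emph{J. Theoret. Probab.} \textbf{25} 613--654.

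\bibitem{BS} C. Bhattacharjee and M. Schulte (2022). Large degrees in scale-free inhomogeneous random graphs. \emph{Ann. Appl. Probab.} \textbf{32} 696--720.

\bibitem{Bordenave} C. Bordenave (2017). Spectrum of random graphs. In \emph{Advanced Topics in Random Matrices}, Panor. Synth\`eses \textbf{53}. Soc. Math. France.

\bibitem{BKL} K. Bringmann, R. Keusch and J. Lengler (2019). Geometric inhomogeneous random graphs. \emph{Theoret. Comput. Sci.} \textbf{760} 35--54.

\bibitem{BK} T. Buc-d'Alch\'e and A. Knowles (2026). Semilocalization for inhomogeneous random graphs. arXiv:2604.11682.

\bibitem{CLV} F. Chung, L. Lu and V. Vu (2003). Eigenvalues of random power law graphs. \emph{Ann. Comb.} \textbf{7} 21--33.

\bibitem{CWC} D. Cirkovic, T. Wang and D. B. H. Cline (2024). Emergence of multivariate extremes in multilayer inhomogeneous random graphs. arXiv:2403.02220.

\bibitem{CWC2} D. Cirkovic, T. Wang and D. B. H. Cline (2024). On tail inference in scale-free inhomogeneous random graphs. arXiv:2410.22703.

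\bibitem{DGMS} S. N. Dorogovtsev, A. V. Goltsev, J. F. F. Mendes and A. N. Samukhin (2003). Spectra of complex networks. \emph{Phys. Rev. E} \textbf{68} 046109.

\bibitem{EG} N. Eikmeier and D. F. Gleich (2017). Revisiting power-law distributions in spectra of real world networks. In \emph{Proc. ACM SIGKDD 2017}.

\bibitem{FFF} M. Faloutsos, P. Faloutsos and C. Faloutsos (1999). On power-law relationships of the Internet topology. In \emph{Proc. ACM SIGCOMM 1999} 251--262.

\bibitem{Farkas} I. J. Farkas, I. Der\'enyi, A.-L. Barab\'asi and T. Vicsek (2001). Spectra of ``real-world'' graphs: beyond the semicircle law. \emph{Phys. Rev. E} \textbf{64} 026704.

\bibitem{Flaxman} A. Flaxman, A. Frieze and T. Fenner (2005). High degree vertices and eigenvalues in the preferential attachment graph. \emph{Internet Math.} \textbf{2} 1--19.

\bibitem{Hill} B. M. Hill (1975). A simple general approach to inference about the tail of a distribution. \emph{Ann. Statist.} \textbf{3} 1163--1174.

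\bibitem{vdH} R. van der Hofstad (2024). \emph{Random Graphs and Complex Networks}, Vol. 2. Cambridge Univ. Press.

\bibitem{HJ} R. A. Horn and C. R. Johnson (2013). \emph{Matrix Analysis}, 2nd ed. Cambridge Univ. Press.

\bibitem{JKM} J. Jorritsma, J. Komj\'athy and D. Mitsche (2023). Cluster-size decay in supercritical kernel-based spatial random graphs. arXiv:2303.00724.

\bibitem{Krioukov} D. Krioukov, F. Papadopoulos, M. Kitsak, A. Vahdat and M. Bogu\~n\'a (2010). Hyperbolic geometry of complex networks. \emph{Phys. Rev. E} \textbf{82} 036106.

\bibitem{MP} M. Mihail and C. Papadimitriou (2002). On the eigenvalue power law. In \emph{RANDOM 2002}, Lecture Notes in Comput. Sci. \textbf{2483} 254--262. Springer.

\bibitem{Resnick} S. I. Resnick (2007). \emph{Heavy-Tail Phenomena: Probabilistic and Statistical Modeling}. Springer.

\bibitem{Wang} T. Wang (2026). Asymptotic normality of the Hill estimator in linear preferential attachment. arXiv:2610.24413.

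\end{thebibliography}

\end{document}
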